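\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand*{\ZZ}{\mathbb{Z}}
\newcommand*{\RR}{\mathbb{R}}
\newcommand*{\CC}{\mathbb{C}}
\newcommand*{\ldef}{\coloneqq}
\DeclareMathOperator{\re}{Re}

\title{Zeta functions of free products: total positivity of special values and a converse theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
M\"uller expressed the values at positive integers of the spectral zeta function of a regular tree by palindromic polynomials with non-negative coefficients, and found a functional equation. We extend his formula to all infinite, locally finite distance-regular graphs other than the line. The resulting polynomials in two variables are absolutely irreducible, and every minor of their Hankel matrix has non-negative coefficients. The latter property strengthens his theorem already for the tree. We also obtain a positive formula for biregular and, more generally, radially periodic trees. Finally, we determine which weighted free products of finite Cayley graphs admit a functional equation of M\"uller's type: only the distance-regular ones do.
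\end{abstract}

\section{Introduction}

Euler's evaluation of $\zeta(2),\zeta(4),\dots$ by Bernoulli numbers, set beside his values at the negative integers, gave the first evidence for the functional equation that Riemann proved in 1859. In 1921 Hamburger went in the opposite direction. He showed that, among ordinary Dirichlet series subject to mild analytic conditions, this equation singles out the multiples of $\zeta$.

For the spectral zeta function of the regular tree, the first two of these steps were recently taken by M\"uller \cite{M26}. He suggested that the closed formulas, their combinatorial structure and the relations behind the functional equation might be peculiar to the tree, and he proposed virtually free groups as the next case to study. Here we show that all three persist in a family with two parameters, we prove stronger properties of the special values, and we take the third step for free products of finite groups.

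\subsection*{Spectral zeta function of a free product}

Consider a rooted graph whose Laplacian $\Delta$ is bounded and invertible on $\ell^2$. Its spectral zeta function at the root $e$ is the entire function
\[
 \zeta(s)\ldef\langle\Delta^{-s}\delta_e\mid\delta_e\rangle .
\]
Friedli and Karlsson \cite{FK17} studied this function $\zeta_q$ for the $(q+1)$-regular tree, and its values at negative integers were found in \cite{CJKS25}. For $q\ge2$ and $n\ge1$, M\"uller \cite[Theorem 1.1]{M26} proved that
\begin{equation}\label{eq:Muller}
 \zeta_q(n)=\frac{q}{(q-1)^{2n-1}(q+1)^n}P_n(q),
\end{equation}
where $P_n$ is monic and palindromic of degree $2n-2$ and enumerates $2$-coloured Dyck words. He also showed that $(q-1)^s(2(q+1)\zeta_q(s)-\zeta_q(s-1))$ is invariant under $s\mapsto1-s$.

Our setting is the following. Let $H=H_1*\dots*H_r$ be a free product of $r\ge2$ finite groups of orders $m_i\ge2$, other than $\ZZ/2*\ZZ/2$. Give each element $h$ of $S\ldef\bigcup_i(H_i\setminus\{e\})$ a weight $\omega(h)=\omega(h^{-1})\ge0$, in such a way that each $H_i$ is generated by its elements of positive weight, and put
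\[
 (\Delta f)(x)\ldef\sum_{h\in S}\omega(h)\bigl(f(x)-f(xh)\bigr).
\]
We call $(H,\omega)$ a \emph{weighted free product}.

If $r=q+1$, all $m_i$ equal $p+1$ and $\omega=1$, we denote the Cayley graph by $\Gamma_{p,q}$ and its zeta function by $\zeta_{p,q}$. This graph is a tree of cliques of size $p+1$, with $q+1$ cliques at each vertex, and $\Gamma_{1,q}$ is the regular tree. By a theorem of Ivanov \cite{Iv83}, which extends one of Macpherson \cite{Mac82}, the $\Gamma_{p,q}$ and the line are the only infinite, locally finite distance-regular graphs.

\subsection*{Main results}

Our first theorem contains \eqref{eq:Muller} as the case $p=1$.

\begin{theorem}\label{thm:main}
There are polynomials $P_n\in\ZZ[p,q]$ such that, for all integers $n,p,q\ge1$ with $pq\ge2$,
\begin{equation}\label{eq:main}
 \zeta_{p,q}(n)=\frac{q}{(pq-1)^{2n-1}(q+1)^n}P_n(p,q).
\end{equation}
They have the following properties.
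\begin{enumerate}[label=(\roman*)]
\item We have $(pq^2)^{n-1}P_n(1/p,1/q)=P_n(p,q)$, and $P_n$ counts the $2$-coloured Dyck words of length $2n-2$ according to two statistics.
\item Every minor of the Hankel matrix $(P_{i+j+1})_{i,j\ge0}$ is a polynomial in $p$ and $q$ with non-negative coefficients.
\item For $n\ge2$, the polynomial $P_n$ is irreducible in $\CC[p,q]$.
\item The coefficients of $P_n(1,q)$ form a unimodal sequence if and only if $n\notin\{2,4\}$.
\end{enumerate}
\end{theorem}

A closed formula for $P_n$ is given in \eqref{eq:closed}. The sequence begins as follows.
\[
\begin{array}{c|l}
n&P_n(p,q)\\ \hline
1&1\\
2&pq^2+1\\
3&p^2q^4+p(q^3+4q^2+q)+1\\
4&p^3q^6+p^2(3q^5+10q^4+5q^3+q^2)+p(q^4+5q^3+10q^2+3q)+1
\end{array}
\]
The positivity proved in \cite{M26} is the case of (ii) in which $p=1$ and the minor has size one. Size two gives, for instance, that $P_nP_{n+2}-P_{n+1}^2$ has non-negative coefficients.

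The second variable is useful even if one only cares about trees. It allows us to treat trees that are not vertex-transitive.

\begin{theorem}\label{thm:periodic}
Let $q_0,\dots,q_{\ell-1}$ be positive integers with product $Q\ge2$. Let $\zeta$ be the zeta function of the combinatorial Laplacian on the rooted tree whose vertices at distance $k$ from the root have degree $q_{k\bmod\ell}+1$. Then, for $n\ge1$,
\[
 \zeta(n)=\frac{q_0}{(Q-1)^{2n-1}(q_0+1)^n}P_{n,\ell}(q_0,\dots,q_{\ell-1}),
\]
where $P_{n,\ell}$ is a polynomial with non-negative integer coefficients that depends only on $n$ and $\ell$.
\end{theorem}

Regular trees correspond to $\ell=1$, and biregular trees to $\ell=2$.

We turn to functional equations. We say that $\zeta$ \emph{admits a functional equation} if, for all $s\in\CC$,
\begin{equation}\label{eq:FE}
 \sum_j\alpha_j\,\zeta(s+u_j)=C^{-s}\sum_k\beta_k\,\zeta(1-s+v_k).
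\end{equation}
Here both sums are finite, $C>0$, the $\alpha_j,\beta_k,u_j,v_k$ are complex constants, the $u_j$ are distinct, and some $\alpha_j$ is non-zero. M\"uller's equation has this form with two terms on each side. We put no bound on the number of terms, and the two sides need not use the same combination.

\begin{theorem}\label{thm:converse}
The zeta function of a weighted free product admits a functional equation if and only if all the $H_i$ have the same order and $\omega$ is constant on $S$. In that case the graph is some $\Gamma_{p,q}$ after rescaling $\omega$, and
\[
 \xi_{p,q}(s)\ldef(pq-1)^s\bigl((p+1)(q+1)\zeta_{p,q}(s)-\zeta_{p,q}(s-1)\bigr)
\]
satisfies $\xi_{p,q}(1-s)=\xi_{p,q}(s)$.
\end{theorem}

For example, no choice of weights gives a functional equation for $\mathrm{PSL}_2(\ZZ)=\ZZ/2*\ZZ/3$. On the regular tree itself, viewed as a Cayley graph of $\ZZ/2*\dots*\ZZ/2$, there is none as soon as two generators have different weights. The proof compares the branches of the algebraic Green function at $0$ and at $\infty$. It shows that a functional equation forces this function to be quadratic.

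\subsection*{The connection with random matrices and earlier work}

The Green function of a free product is classical; see \cite{CS86} and \cite[\S9.C]{W00}. So is the spectral measure of $\Gamma_{p,q}$ \cite{FP84}. Kashaeva \cite{Ka26} recently computed the heat kernels of these graphs and of free products of two complete graphs of different sizes. We rederive the few formulas that we need.

Cunden, Mezzadri, O'Connell and Simm \cite{CMOS19} found functional equations, with zeros on the critical line, for the averaged zeta functions of the Laguerre and Jacobi unitary ensembles, and they also treated the limit of large matrices. In the Jacobi case their completion involves $\zeta(s)-\zeta(s-1)$. The function $\xi_{p,q}$ is a normalized Mellin transform of a Marchenko--Pastur law. Its symmetry and the position of its zeros (Proposition~\ref{prop:xi}) are therefore their phenomenon read on a graph, and the new content of Theorem~\ref{thm:converse} is the ``only if''.

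The passage from a tridiagonal matrix to a Hankel matrix in Theorem~\ref{thm:main}(ii) is Sokal's method of production matrices; see \cite[\S9]{PSZ23}. The use of $2$-coloured Dyck words is M\"uller's idea, and our statistics refine his.

\subsection*{Further perspectives}

M\"uller observed that his first polynomials are irreducible over $\mathbb{Q}$. By Theorem~\ref{thm:main}(iii) and Hilbert's irreducibility theorem, for each $n\ge2$ the polynomial $P_n(p,\cdot)$ is irreducible over $\mathbb{Q}$ for a set of integers $p$ of density one. We do not know whether $p=1$ always belongs to this set. Theorem~\ref{thm:converse} does not address equations whose coefficients depend on $s$, generators lying outside the free factors, or amalgamated products.

\section{The Green function and the spectral zeta function}

The group $H$ is non-amenable, so by Kesten's theorem the spectrum of $\Delta$ is a compact subset of $(0,\infty)$; see \cite[\S12]{W00}. Let $\mu$ be the spectral measure of $\Delta$ at $e$, so that $\zeta(s)=\int x^{-s}\,\mathrm{d}\mu(x)$. The \emph{Green function}
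\[
 g(z)\ldef\langle(\Delta-z)^{-1}\delta_e\mid\delta_e\rangle=\int\frac{\mathrm{d}\mu(x)}{x-z}
\]
is holomorphic off the spectrum, and $g(z)\sim-1/z$ at infinity. As in \cite{M26}, we read the special values from its expansion at the origin,
\begin{equation}\label{eq:taylor}
 g(z)=\sum_{n\ge1}\zeta(n)z^{n-1}.
\end{equation}

Write $\Delta=\sum_i\Delta_i$, where $\Delta_i$ collects the terms with $h\in H_i$. The operator $\Delta_i$ also acts on $\ell^2(H_i)$. There it is positive semidefinite, $0$ is a simple eigenvalue, and its Green function is
\[
 g_i(y)=m_i^{-1}\operatorname{Tr}(\Delta_i-y)^{-1}.
\]
Let $d_i\ge2$ be the number of distinct eigenvalues. The rational function $g_i$ has degree $d_i$. Its poles are the eigenvalues, and they are simple. Its zeros are simple too, since there is one at $\infty$ and one between any two consecutive poles. Moreover, $g_i$ maps $(-\infty,0)$ onto $(0,\infty)$ with positive derivative.

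If $d_i=2$, then $\Delta_i$ is a multiple of the orthogonal projection onto the functions of mean zero, so $\omega$ has a constant value $\omega_i$ on $H_i\setminus\{e\}$. For such a constant weight the non-zero eigenvalue is $\lambda_i\ldef m_i\omega_i$, and the equation $g_i(y)=w$ reads
\begin{equation}\label{eq:clique}
 wy^2+(1-\lambda_iw)y-\omega_i=0.
\end{equation}
Its discriminant $\Theta_i(w)\ldef(1-\lambda_iw)^2+4\omega_iw$ has two distinct non-real roots. The polynomial $\Theta_i$ determines $\omega_i$ and $m_i$.

\section{Explicit formulas for the Green function}

\subsection{Free products}

For small $w$, let $y_i(w)\sim-1/w$ be the solution of $g_i(y)=w$ near $\infty$. The next lemma is the classical formula of \cite{CS86,W00}.

\begin{lemma}\label{lem:free}
For small $w\ne0$ we have $g(z)=w$, where
\begin{equation}\label{eq:z}
 z=y_1(w)+\dots+y_r(w)+\frac{r-1}{w}.
\end{equation}
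In particular, $g$ is algebraic.
\end{lemma}

\begin{proof}
On $H_i$ put $f_i\ldef w^{-1}(\Delta_i-y_i)^{-1}\delta_e$. Then $f_i(e)=1$, and $f_i(h)=O(w)$ for $h\ne e$. On reduced words define
\[
 u(h_1\cdots h_n)\ldef w\,f_{i_1}(h_1)\cdots f_{i_n}(h_n),\qquad h_k\in H_{i_k}.
\]
For small $w$ this function lies in $\ell^2(H)$. The value of $(\Delta_i-y_i)u$ at $x$ is $0$ if $x$ ends with a letter of $H_i$, and $u(x)/w$ otherwise. Summing over $i$ gives $(\Delta-z)u=\delta_e$. Since $z\sim-1/w$ lies outside the spectrum, $g(z)=u(e)=w$.
\end{proof}

\subsection{The generating function for $\Gamma_{p,q}$}

When dealing with $\Gamma_{p,q}$ we use the abbreviations
\[
 Q\ldef pq,\quad D\ldef(p+1)(q+1),\quad a\ldef1+qQ,\quad b\ldef Q(q+1)^2,\quad c\ldef Q+q.
\]
Note that $a+c=(q+1)(Q+1)$. All the $y_i$ are equal to $(zw-q)/((q+1)w)$, so \eqref{eq:clique} becomes
\begin{equation}\label{eq:quadratic}
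 z(D-z)g^2-\bigl((q+1)(Q-1)-(q-1)z\bigr)g+q=0.
\end{equation}
Define the numbers $P_n$ by \eqref{eq:main}, and let $T(t)\ldef\sum_{n\ge0}P_{n+1}t^n$. By \eqref{eq:taylor},
\[
 g\bigl((q+1)(Q-1)^2t\bigr)=\frac{q}{(q+1)(Q-1)}\,T(t).
\]

\begin{lemma}\label{lem:T}
The series $T$ satisfies $T=\varphi(tT)$, where
\begin{equation}\label{eq:phi}
 \varphi(W)\ldef\frac{\bigl(1+q(Q-1)W\bigr)\bigl(1-(Q-1)W\bigr)}{1-cW}=1+aW+\frac{bW^2}{1-cW}.
\end{equation}
Furthermore, if $V(t)$ is the unique power series with
\begin{equation}\label{eq:V}
 V=t\bigl(1+(a+c)V+bV^2\bigr)=t\bigl(1+(q+1)V\bigr)\bigl(1+Q(q+1)V\bigr),
\end{equation}
then
\begin{equation}\label{eq:TV}
 T=\frac{1}{1-at-btV}=\frac{V}{t(1+cV)}.
\end{equation}
\end{lemma}

\begin{proof}
With $W\ldef tT$, equation \eqref{eq:quadratic} reads
\[
 (1-cW)T=1+(q-1)(Q-1)W-q(Q-1)^2W^2 .
\]
This is $T=\varphi(W)$. The two forms of $\varphi$ agree because $a-c=(q-1)(Q-1)$ and $b-ac=-q(Q-1)^2$.

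Now set $V\ldef W/(1-cW)$. Then $T=1+tT(a+bV)$ and $W=V/(1+cV)$, which gives both expressions in \eqref{eq:TV}. Equating them gives \eqref{eq:V}.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:periodic}}

This section establishes Theorem~\ref{thm:periodic} and most of Theorem~\ref{thm:main}. The statement on Dyck words and part (iii), which relies on it, are proved in Section~\ref{sec:comb}.

\subsection{A closed formula for $P_n$}

The equation $T=\varphi(tT)$ determines each $P_n$ recursively as a polynomial in $a,b,c$ with integer coefficients. This proves \eqref{eq:main} with $P_n\in\ZZ[p,q]$. Lagrange inversion gives $P_{n+1}=\frac1{n+1}[W^n]\varphi(W)^{n+1}$, that is,
\begin{equation}\label{eq:closed}
 P_{n+1}=a^n+\sum_{\substack{j\ge0,\ k\ge1\\ j+2k\le n}}\frac{n!}{j!\,k!\,(n+1-j-k)!}\binom{n-j-k-1}{k-1}a^jb^kc^{\,n-j-2k}.
\end{equation}
The substitution $(p,q)\mapsto(1/p,1/q)$ divides $a$ and $c$ by $pq^2$, and it divides $b$ by $(pq^2)^2$. This proves the symmetry in (i).

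\subsection{Total positivity}

A \emph{Motzkin path} is a path on the non-negative integers from $0$ to $0$ with steps $+1$, $0$ and $-1$. Give a rise the weight $1$ and a fall the weight $b$. Give a level step the weight $a$ at height $0$, and the weight $a+c$ elsewhere. By \eqref{eq:V}, the series $V/t$ counts the paths from height $1$ to height $1$ that avoid height $0$. Cutting a path at its visits to $0$, as in \cite{Fl80}, we see from \eqref{eq:TV} that $P_{n+1}$ is the total weight of the Motzkin paths of length $n$. In other words,
\[
 P_{n+1}=(J^n)_{00},\qquad
 J\ldef\begin{pmatrix}a&1&&\\ b&a+c&1&\\ &b&a+c&\ddots\\ &&\ddots&\ddots\end{pmatrix}.
\]

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Call a matrix \emph{totally positive} if all its minors are polynomials in $p,q$ with non-negative coefficients. We first show that $J$ is totally positive.

Take a square submatrix of $J$. If its $k$-th row index and $k$-th column index differ, then it is block triangular with its $k$-th diagonal entry as a block. Also, a principal submatrix splits into blocks at each gap in its indices. So every non-zero minor of $J$ is a product of factors $1$, factors $b$, and principal minors on consecutive indices.

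The principal minors on $k$ consecutive indices, with a fixed first index, satisfy the recurrence
\[
 x_k=(q+1)(Q+1)x_{k-1}-Q(q+1)^2x_{k-2},\qquad x_0=1.
\]
Its characteristic roots are $q+1$ and $Q(q+1)$. If the first index is $0$, then $x_1=a$ and
\[
 x_k=(q+1)^{k-1}(1+qQ^k).
\]
Otherwise $x_1=a+c$ and
\[
 x_k=(q+1)^k(1+Q+\dots+Q^k).
\]
Hence $J$ is totally positive.

Next let $O(J)$ be the matrix with entries $(J^i)_{0k}$, for $i,k\ge0$. Its row $0$ is $(1,0,0,\dots)$, and each later row is the preceding one multiplied by $J$. A minor that uses row $0$ is zero or equals a smaller minor. Any other minor is, by the Cauchy--Binet formula, a finite sum of products of a minor of $J$ and a minor of $O(J)$ with row indices lowered by one. By induction $O(J)$ is totally positive, and the same argument applies to $O(J^{\mathsf T})$. Finally,
\[
 (P_{i+j+1})_{i,j\ge0}=O(J)\,O(J^{\mathsf T})^{\mathsf T},
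\]
and one more application of Cauchy--Binet finishes the proof.
\end{proof}

\subsection{Unimodality on the regular tree}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iv)]
Let $p=1$, so that $a=1+q^2$, $a+c=(1+q)^2$ and $b=q(1+q)^2$. Polynomials with non-negative, symmetric and unimodal coefficients are closed under products \cite[Proposition 1]{St89}. They are also closed under sums when the centres of symmetry agree. The polynomial $(1+q)(1+q^2)^j$ is of this kind, since its coefficients are the binomial coefficients $\binom ji$, each written twice.

A Motzkin path of length $m$ that leaves height $0$ has weight $q^k(1+q)^{2l}(1+q^2)^j$ with $l\ge1$. This weight is therefore unimodal, and it is symmetric about degree $m$. It remains to absorb the one path that stays at height $0$.

By \eqref{eq:closed}, the coefficients of $P_3$ and $P_6$ are
\[
 (1,1,4,1,1)\qquad\text{and}\qquad(1,10,55,150,288,336,288,150,55,10,1).
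\]
For even $m$, the paths that are at height $0$ at times $2,4,\dots,m$ have total weight $P_3^{m/2}$. For odd $m\ge5$, those at height $0$ at times $5,7,\dots,m$ have total weight $P_6P_3^{(m-5)/2}$. In both cases this set contains the exceptional path, and its weight is unimodal and symmetric about degree $m$. So $P_{m+1}$ is unimodal for $m\ne1,3$. The coefficients $(1,0,1)$ of $P_2$ and $(1,3,11,10,11,3,1)$ of $P_4$ are not unimodal.
\end{proof}

\subsection{Periodic trees}

\begin{proof}[Proof of Theorem~\ref{thm:periodic}]
Indices are taken modulo $\ell$. Put $q\ldef q_0$ and $p\ldef q_1\cdots q_{\ell-1}$, so that $Q=pq$. Let $g$ be the Green function of the given tree. Let $\gamma_i$ be that of the rooted tree whose vertices at depth $k$ have $q_{i+k}$ children. These trees have bounded degrees, no leaves except possibly the root, and unbranched paths of bounded length. They are thus non-amenable \cite[\S10]{W00}, so $g$ and the $\gamma_i$ are holomorphic and positive at $0$.

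Set $\kappa_i\ldef(1+\gamma_{i+1})/q_i$. Taking the Schur complement at the root gives
\[
 \frac1{\gamma_i}=q_i-z-q_i\frac{\gamma_{i+1}}{1+\gamma_{i+1}}=\frac1{\kappa_i}-z,
 \qquad
 \frac1g=\frac{q+1}{1+\gamma_1}-z=\frac1{\gamma_0}+\frac1{q\kappa_0}.
\]
Let $E_i\ldef\gamma_i-\kappa_i=z\kappa_i\gamma_i$. Then $q_i\kappa_i=\kappa_{i+1}+1+E_{i+1}$. Iterating this relation over one period, we find
\[
 (Q-1)\kappa_i=L_i+E_i,\qquad(Q-1)\gamma_i=L_i+QE_i,
\]
where
\[
 L_i\ldef1+\sum_{j=1}^{\ell-1}q_{i+j}\cdots q_{i+\ell-1}\,(1+E_{i+j}).
\]
With $z=(q+1)(Q-1)^2t$, the relations $E_i=z\kappa_i\gamma_i$ become
\[
 E_i=(q+1)\,t\,(L_i+E_i)(L_i+QE_i).
\]
This system contains no minus sign. By induction, the coefficients of $E_i$ and $L_i$ as series in $t$ are polynomials in $q_0,\dots,q_{\ell-1}$ with non-negative integer coefficients.

The equation for $i=0$ says that $E_0/((q+1)L_0)$ solves \eqref{eq:V} with $t$ replaced by $tL_0$. It therefore equals $V(tL_0)$, and \eqref{eq:TV} gives
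\[
 g=\frac{q\,(L_0+E_0)(L_0+QE_0)}{(Q-1)\bigl((q+1)L_0+cE_0\bigr)}=\frac{q}{(q+1)(Q-1)}\,L_0\,T(tL_0).
\]
By \eqref{eq:taylor}, the theorem holds with $P_{n,\ell}\ldef[t^{n-1}]\,L_0T(tL_0)$. This polynomial has non-negative coefficients because those of the $P_k(p,q)$ are non-negative.
\end{proof}

\section{The functional equation}

We now prove Theorem~\ref{thm:converse}, beginning with the existence statement.

\subsection{The graphs $\Gamma_{p,q}$}

\begin{proposition}\label{prop:xi}
For $Q=pq\ge2$ we have
\[
 \xi_{p,q}(s)=(q+1)\,{}_2F_1\Bigl(s,1-s;2;-\frac1{Q-1}\Bigr).
\]
Consequently $\xi_{p,q}(1-s)=\xi_{p,q}(s)$, and all zeros of $\xi_{p,q}$ lie on the line $\re s=1/2$.
\end{proposition}

\begin{proof}
Let $x_\pm\ldef(\sqrt Q\pm1)^2$. Solving \eqref{eq:quadratic} gives
\[
 (D-z)g(z)=\frac{(q+1)(Q-1)-(q-1)z+(q+1)\sqrt{(z-x_-)(z-x_+)}}{2z},
\]
where the root is asymptotic to $z$ at infinity. The singularity at $0$ is removable. The left side equals $1+\int\frac{D-x}{x-z}\,\mathrm{d}\mu(x)$, so Stieltjes inversion yields
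\[
 (D-x)\,\mathrm{d}\mu(x)=\frac{q+1}{2\pi x}\sqrt{(x-x_-)(x_+-x)}\;\mathbf 1_{[x_-,x_+]}(x)\,\mathrm{d}x .
\]
Substitute $x=Q\,|1-e^{i\theta}/\sqrt Q|^2$, integrate by parts, and expand by the binomial series. For $s\neq0$ we obtain
\[
 D\zeta_{p,q}(s)-\zeta_{p,q}(s-1)=\frac{(q+1)\sqrt Q}{\pi s}\int_0^\pi x^{-s}\cos\theta\,\mathrm{d}\theta=(q+1)Q^{-s}\,{}_2F_1(s,s+1;2;1/Q).
\]
Pfaff's transformation gives the stated formula, which is symmetric in $s$ and $1-s$.

The function $Y(t)\ldef t\,{}_2F_1(s,1-s;2;-t)$ satisfies $t(1+t)Y''+s(1-s)Y=0$. If $\xi_{p,q}(s)=0$, then $Y$ vanishes at $0$ and at $\tau\ldef1/(Q-1)$, so
\[
 s(1-s)\int_0^\tau\frac{|Y|^2}{t(1+t)}\,\mathrm{d}t=\int_0^\tau|Y'|^2\,\mathrm{d}t\ge\frac14\int_0^\tau\frac{|Y|^2}{t^2}\,\mathrm{d}t
\]
by Hardy's inequality. Thus $s(1-s)$ is real and greater than $1/4$, which forces $\re s=1/2$.
\end{proof}

Multiplying $\omega$ by a constant $\lambda>0$ multiplies $\zeta(s)$ by $\lambda^{-s}$, which preserves the existence of a functional equation. This proves the ``if'' part of Theorem~\ref{thm:converse}.

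\subsection{The branches of the Green function}

We return to an arbitrary weighted free product. Let $N$ be the degree of $g$ over $\CC(z)$. Among the $N$ branches of this algebraic function, we call the Green function itself the \emph{principal} branch.

\begin{lemma}\label{lem:branches}
The following statements hold.
\begin{enumerate}[label=(\roman*)]
\item No branch is ramified at $\infty$. For each non-principal branch $\tilde g$, the function $z(\tilde g-g)$ has a finite non-zero limit as $z\to\infty$.
\item As $z\to0$, exactly one branch tends to infinity, and the others stay bounded. The unbounded branch is not the principal one.
\item We have $N\ge2$. If $N=2$, then $d_i=2$ for all $i$. If moreover $r\ge3$, then the pairs $(m_i,\omega_i)$ all coincide.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X$ be the compact Riemann surface with function field $\CC(w,y_1(w),\dots,y_r(w))$. Regard $z$, given by \eqref{eq:z}, as a function on $X$. Each $g_i$ is unramified over $0$ and $\infty$. Hence $w\colon X\to\mathbb{P}^1$ is unramified over $0$ and $\infty$, and a point of either fibre is determined by the values of $y_1,\dots,y_r$.

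(i) Since $g_i(\infty)=0$, the poles of the $y_i$ and of $z$ lie in the fibre $w=0$. For a point $x$ of this fibre, let $n(x)$ be the number of $i$ with $y_i(x)\ne\infty$. At $x$ the function $wy_i$ takes the value $-1$ if $y_i(x)=\infty$, and $0$ otherwise. Thus
\[
 (zw)(x)=n(x)-1 .
\]
As $w$ is a local coordinate, the poles of $z$ are simple, and they are the points with $n(x)\ne1$. Exactly one point has $n(x)=0$, and by Lemma~\ref{lem:free} it carries the principal branch.

It follows that the principal branch is a simple root of the characteristic polynomial of $w$ in the extension $\CC(X)/\CC(z)$. That polynomial is a power of the minimal polynomial, so the two are equal. The sheets of $z\colon X\to\mathbb{P}^1$ therefore correspond bijectively to the branches of $g$. On the sheet through a pole $x$ with $n(x)\ge2$ we have $z(\tilde g-g)\to n(x)$.

(ii) At a pole of $w$, each $y_i$ is an eigenvalue of $\Delta_i$, and $z=\sum_iy_i$. This sum vanishes only if all the $y_i$ vanish. A point of $X$ with this property exists: continue the $y_i(w)$ along the positive $w$-axis, where they increase from $-\infty$ to $0$. At this point $wy_i=-1/m_i$, so
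\[
 zw=r-1-\sum_i\frac1{m_i}>0,
\]
because $\ZZ/2*\ZZ/2$ is excluded. Hence $z$ has a simple zero there, and the point accounts for exactly one branch. The principal branch is holomorphic at $0$.

(iii) Let $M$ be the degree of $w$ on $X$. Then $y_i$ has degree $M/d_i$, and in particular $M\ge2$. The poles of $y_i$ are simple, so $y_i$ is infinite at exactly $M/d_i$ of the $M$ zeros of $w$. Therefore
\begin{equation}\label{eq:count}
 \sum_{w(x)=0}\bigl(n(x)-1\bigr)=M\Bigl(\sum_i\bigl(1-\tfrac1{d_i}\bigr)-1\Bigr)\ge M\,\frac{r-2}2\ge r-2 .
\end{equation}
On the left, one term equals $-1$, exactly $N-1$ terms lie between $1$ and $r-1$, and the others vanish. So $N\ge2$.

If $N=2$, the left side is at most $r-2$, and both inequalities in \eqref{eq:count} are equalities. The first gives $d_i=2$ for all $i$. If $r\ge3$, the second gives $M=2$. By \eqref{eq:clique}, the fields $\CC(w,\sqrt{\Theta_i})$ then all coincide. Since the $\Theta_i$ are squarefree with constant term $1$, they are equal.
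\end{proof}

\subsection{Proof of the converse}

Assume that \eqref{eq:FE} holds. Choose a finite set $Z\subset\CC$ containing $0$ outside which the branches of $g$ are holomorphic. Enlarge it so that $Z\setminus\{0\}$ is invariant under $z\mapsto C/z$. On $\RR\setminus Z$ the measure $\mu$ has a continuous density $\rho$, given by $g(x+i0)-g(x-i0)=2\pi i\rho(x)$.

\medskip\noindent
\emph{Step 1: a relation between $g(z)$ and $g(C/z)$.}
Put
\[
 A(x)\ldef\sum_j\alpha_jx^{-u_j},\qquad B_0(x)\ldef\sum_k\beta_kx^{-1-v_k},\qquad B(x)\ldef Cx^{-2}B_0(C/x).
\]
The function $A$ is not identically zero, because the $u_j$ are distinct. Equation \eqref{eq:FE} says that
\[
 \int x^{-s}A(x)\,\mathrm{d}\mu(x)=\int(C/x)^{-s}B_0(x)\,\mathrm{d}\mu(x).
\]
Take $s\in i\RR$ and use the uniqueness of Fourier transforms in the variable $\log x$. We find that $A\mu$ is the image of $B_0\mu$ under $x\mapsto C/x$. Hence
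\begin{equation}\label{eq:density}
 A(x)\rho(x)=B(x)\rho(C/x),\qquad x\in(0,\infty)\setminus Z.
\end{equation}

Remove from $\CC\setminus Z$ a non-real ray from the origin that misses $Z\setminus\{0\}$, and call the resulting domain $\Omega$. The functions $A$ and $B$ extend holomorphically from the positive axis to $\Omega$. Off the positive axis, define
\begin{equation}\label{eq:Phi}
 \Phi(z)\ldef A(z)g(z)+B(z)g^*(z),\qquad g^*(z)\ldef g(C/z).
\end{equation}
The map $z\mapsto C/z$ exchanges the upper and lower half-planes. The jump of $\Phi$ at $x\in(0,\infty)\setminus Z$ is therefore $2\pi i\bigl(A(x)\rho(x)-B(x)\rho(C/x)\bigr)=0$. So $\Phi$ extends to a single-valued holomorphic function on $\Omega$.

\medskip\noindent
\emph{Step 2: the Green function is quadratic.}
Fix a second non-real open ray from the origin, contained in $\Omega$. Let $h_1=g,h_2,\dots,h_N$ be the branches of $g$ along it. By Lemma~\ref{lem:branches}(i), the monodromy of $g$ factors through $\pi_1(\mathbb{P}^1\setminus Z)$. The domain $\Omega$ is obtained from $\mathbb{P}^1\setminus Z$ by removing an arc that starts at the puncture $0$, so $\pi_1(\Omega)$ maps onto this group. Thus every $h_j$ is the continuation of $g$ along some loop in $\Omega$.

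Continue \eqref{eq:Phi} along such a loop, taking the trivial loop for $j=1$. The functions $A$, $B$ and $\Phi$ return to themselves, while $g^*$ becomes some branch $h_j^*$ of $g^*$. Subtracting \eqref{eq:Phi}, we get
\begin{equation}\label{eq:affine}
 A\,(h_j-g)=-B\,(h_j^*-g^*),\qquad j=1,\dots,N.
\end{equation}
Since $A\not\equiv0$ and $N\ge2$, it follows that $B\not\equiv0$ and that the $h_j^*$ are distinct. They are therefore all the branches of $g^*$.

Let $z\to\infty$ along the ray, so that $C/z\to0$. By Lemma~\ref{lem:branches}(ii) we may number the branches so that $h_2^*\to\infty$ while the other $h_j^*$ stay bounded. If $N\ge3$, then \eqref{eq:affine} gives
\[
 \frac{h_3-g}{h_2-g}=\frac{h_3^*-g^*}{h_2^*-g^*}\longrightarrow0 .
\]
By Lemma~\ref{lem:branches}(i), however, the left side has a non-zero limit. Hence $N=2$. For $r\ge3$, Lemma~\ref{lem:branches}(iii) completes the proof.

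\medskip\noindent
\emph{Step 3: two factors.}
Let $r=2$. Then $d_1=d_2=2$ by Lemma~\ref{lem:branches}(iii). Put $\Lambda\ldef\lambda_1+\lambda_2$ and $t\ldef\Lambda-2z$. Equations \eqref{eq:clique} and \eqref{eq:z} give $tw=\sqrt{\Theta_1}+\sqrt{\Theta_2}$. So $w=g(z)$ is a root of
\[
 t^4w^2-2t^2\bigl(\Theta_1(w)+\Theta_2(w)\bigr)+\Bigl(\frac{\Theta_1(w)-\Theta_2(w)}{w}\Bigr)^2 .
\]
This is a quadratic polynomial in $w$, with real coefficients when $t$ is real. Its discriminant is $16t^2(t^2-t_-^2)(t^2-t_+^2)$, where $0\le t_-<t_+$ and
\[
 t_\pm^2=(\lambda_1-\lambda_2)^2+4\omega_1\omega_2\bigl(\sqrt{m_1-1}\pm\sqrt{m_2-1}\bigr)^2 .
\]
Apart from finitely many points, $\rho$ is positive exactly where the discriminant is negative. The support of $\rho$ is thus $\{x:t_-\le|\Lambda-2x|\le t_+\}$, in agreement with \cite{CS86,Ka26}.

The zeros of $A$ and $B$ in $(0,\infty)$ are isolated. By \eqref{eq:density}, the support of $\rho$ is then invariant under $x\mapsto C/x$. If $t_->0$, it consists of two disjoint intervals. The decreasing map $x\mapsto C/x$ must exchange the two outer endpoints, and also the two inner endpoints. This gives
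\[
 \Lambda^2-t_+^2=4C=\Lambda^2-t_-^2,
\]
which is impossible. Hence $t_-=0$, that is, $m_1=m_2$ and $\omega_1=\omega_2$. This completes the proof of Theorem~\ref{thm:converse}.\hfill$\square$

\section{Combinatorial interpretation of $P_n$}\label{sec:comb}

Following \cite{M26}, a \emph{$2$-coloured Dyck word} is a word in the letters $U,B,R$ that becomes a Dyck path when $U$ is read as a rise and $B,R$ are read as falls. Let $\mathbb{D}_n$ be the set of such words of length $2n$. For a word $v$, let $|v|_B$ be the number of letters $B$, and let $r_B(v)$ be the number of maximal blocks of consecutive letters $B$. Define $|v|_R$ and $r_R(v)$ in the same way. For $v\in\mathbb{D}_n$ put
\[
 k(v)\ldef r_B(v)+|v|_R-r_R(v),\qquad h(v)\ldef k(v)+|v|_B=n+r_B(v)-r_R(v).
\]
The statistic $h$ is M\"uller's, and $k$ accounts for the new variable.

\begin{theorem}\label{thm:dyck}
For every $n\ge0$, with $Q=pq$,
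\[
 P_{n+1}=\sum_{v\in\mathbb{D}_n}p^{k(v)}q^{h(v)}=\sum_{v\in\mathbb{D}_n}Q^{k(v)}q^{|v|_B}.
\]
\end{theorem}

\begin{proof}
The weight $Q^{k(v)}q^{|v|_B}$ is a product over maximal blocks. A block $B^j$ contributes $Qq^j$, and a block $R^j$ contributes $Q^{j-1}$. If $W$ marks length, the two kinds of blocks have generating functions
\[
 f_B=\frac{QqW}{1-qW},\qquad f_R=\frac{W}{1-QW}.
\]
A word in $B$ and $R$ is an alternating sequence of blocks. Such words therefore have the generating function
\[
 \frac{(1+f_B)(1+f_R)}{1-f_Bf_R}=\varphi(W),
\]
with $\varphi$ as in \eqref{eq:phi}.

Consider a $2$-coloured Dyck word whose final run of falls is $\varepsilon_1\cdots\varepsilon_j$. Cut it at the rises that match these falls. This writes it uniquely as
\[
 v_1U\,v_2U\cdots v_jU\,\varepsilon_1\cdots\varepsilon_j,
\]
where $v_1,\dots,v_j$ are arbitrary $2$-coloured Dyck words. The empty word corresponds to $j=0$. The letters $U$ keep the blocks of different pieces apart, so the weight is multiplicative. Hence the generating function $F(t)$ of $2$-coloured Dyck words by half-length satisfies $F=\varphi(tF)$. This equation has a unique power series solution, and $F=T$ by Lemma~\ref{lem:T}.
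\end{proof}

This completes the proof of Theorem~\ref{thm:main}(i). It also supplies the divisibility properties needed for the last remaining part.

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
Let $n\ge1$, and treat $Q$ and $q$ as independent variables. By Theorem~\ref{thm:dyck},
\[
 P_{n+1}=\sum_{j=0}^nf_j(Q)\,q^j,
\]
where $f_j$ counts the words with $j$ letters $B$ according to $k$. If $j\ge1$, then $k\ge r_B\ge1$, so $Q$ divides $f_j$. The word $U^nB^n$ has $k=1$, so $Q^2$ does not divide $f_n$. The word $(UR)^n$ has $k=0$, so $Q$ does not divide $f_0$. Eisenstein's criterion at the prime $Q$, applied to the reversed polynomial, shows that $P_{n+1}$ is irreducible in $\CC(Q)[q]$.

At $q=-1$ we have $b=0$, and \eqref{eq:closed} gives $P_{n+1}=(1-Q)^n$. A common zero of the $f_j$ could thus only be $Q=1$, but $f_0(1)>0$. By Gauss's lemma, $P_{n+1}$ is irreducible in $\CC[Q,q]$. Not being a monomial, it remains irreducible in
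\[
 \CC[Q^{\pm1},q^{\pm1}]=\CC[p^{\pm1},q^{\pm1}].
\]
So in any factorization of $P_{n+1}$ into two elements of $\CC[p,q]$, one factor is a monomial. That factor is constant, because $P_{n+1}(0,0)=1$.
\end{proof}

\end{document}
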